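# Quasi-periodic traveling electron layers of prescribed area

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct small, real analytic, quasi-periodic traveling electron layers for the one dimensional Vlasov–Poisson system near a flat strip of fixed half-width $a$. Franzoi and Roulley obtained such layers for $a$ in a Cantor set depending on the size of the wave, provided that no wave number is excited in both directions. We allow any finite set of modes, and we only exclude a set of values of $a$ that is independent of the size and finite in each half-line $[a_0,\infty)$. Moreover, for every $a>0$, most choices of modes give such layers. The key is a twist property which holds for all $a$ and all modes.

## 1 Introduction

This paper asks whether a flat strip of electrons of given area is surrounded by quasi-periodic waves. We state the results, compare them with earlier work and outline the proof.

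### 1.1 Electron layers and main results

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider
$$\partial_tf+v\partial_xf-E\partial_vf=0,\qquad \partial_xE=1-\int_{\mathbb R} f\,dv,\qquad \int_{\mathbb T}E\,dx=0 .$$
An *electron layer* of area $4\pi a$ is a weak solution $f=\frac1{2a}\mathbf 1_{\{v_-(t,x)<v<v_+(t,x)\}}$. Its boundaries solve
$$\partial_tv_\pm+v_\pm\partial_xv_\pm=-E,\qquad \partial_xE=1-\frac{v_+-v_-}{2a}.\tag{1.1}$$
We write $v_\pm=\pm a+\varepsilon r_\pm$, where $r_\pm$ have zero space average.

Fix a vector $\vec\jmath=(j_1,\dots,j_d)$ of distinct nonzero integers and set
$$\Omega_n\triangleq\sqrt{1+a^2n^2},\qquad k\triangleq a\vec\jmath,\qquad \lambda\triangleq(\Omega_{j_1},\dots,\Omega_{j_d}).$$
For $\mathfrak a\in\mathbb R^d$, the linearized equations have the solution $r^{\rm lin}_\pm(\lambda t-\vec\jmath x)$, where
$$r^{\rm lin}_\pm(\theta)\triangleq\sum_{i=1}^d\mathfrak a_i\Big(\frac{\lambda_i}{j_i}\pm a\Big)\cos\theta_i .$$

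**Theorem 1.1 (Layers of prescribed area).** *For every $\vec\jmath$ there is a set $\mathscr E(\vec\jmath)\subset(0,\infty)$ of algebraic numbers, finite in $[a_0,\infty)$ for each $a_0>0$, with the following property. Let $a\notin\mathscr E(\vec\jmath)$ and $\mathfrak a\in\mathbb R^d$. For every sufficiently small $\varepsilon>0$, system (1.1) has a solution with*
$$r_\pm(t,x)=\big(r_\pm^{\rm lin}+\mathtt p_\pm\big)(\omega^*t-\vec\jmath x).$$
*The vector $\omega^*$ has rationally independent components. The functions $\mathtt p_\pm$ are even on $\mathbb T^d$ and holomorphic for $|\operatorname{Im}\theta|<\frac14$. As $\varepsilon\to0$, we have $\omega^*\to\lambda$ and $\mathtt p_\pm\to0$ uniformly on this strip.*

*If $\mathfrak a$ lies outside a finite union of quadrics, depending on $a$ and $\vec\jmath$, then $\mathtt p_\pm=O(\varepsilon)$ and $\omega^*=\lambda+O(\varepsilon^2)$.*

*The solutions are linearly stable: in characteristic coordinates, the linearized equation is reducible with purely imaginary Floquet exponents.*

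**Theorem 1.2 (Every area).** *For each $d$ there is a nonzero polynomial $\mathcal P_d$ on $\mathbb R^d$ such that*
$$a\min_i|j_i|\geqslant\tfrac65\quad\text{and}\quad\mathcal P_d(a\vec\jmath)\neq0\qquad\Longrightarrow\qquad a\notin\mathscr E(\vec\jmath).$$
*Hence, for every $a>0$, Theorem 1.1 applies to all but $O(R^{d-1})$ of the integer vectors $\vec\jmath\in[-R,R]^d$.*

Some comments are in order.

1. Theorem 1.1 of [FR] gives layers of Sobolev regularity for $a$ in a Cantor set $\mathscr C(\varepsilon)$ of asymptotically full measure. Its hypothesis $\mathbb S_+\cap\mathbb S_-=\varnothing$ means that no two $j_i$ are opposite. Here that hypothesis is removed, the solutions are analytic, and one fixed $a$ serves for all small $\varepsilon$. The smallness threshold and the constants depend on $a$, $\vec\jmath$ and $\mathfrak a$.
2. If no two $j_i$ are opposite and $a$ is transcendental, the only excluded quadrics are $\{\mathfrak a_i=0\}$; see Remark 5.2.
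3. The fourth remark after [FR, Thm. 1.1] expresses the expectation that the discarded values of $a$ generate no invariant tori. By Theorem 1.2, every flat strip is accumulated by tori of every finite dimension.
4. As observed in [FR, Sec. 2], $\rho=\frac{v_+-v_-}{2a}$ and $u=\frac{v_++v_-}2$ solve the electronic Euler–Poisson system with pressure $\frac{a^2}3\rho^3$. Both theorems therefore apply to that system.
5. We do not prove that $\mathscr E(\vec\jmath)$ can be taken empty. It is the set where one of the conditions (C1)–(C3) of Section 3.3 fails, and we make no claim there.

### 1.2 Literature discussion

**Electron layers.** Periodic traveling layers were constructed by Roulley [R]. The closest work is [FR], which uses $a$ to avoid resonances; we know of no later improvement of it. The instability of periodic waves found in [NRS] is not co-periodic, so it is compatible with Theorem 1.1.

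**Amplitudes as parameters.** Tuning frequencies through the amplitudes goes back, for PDEs, to Kuksin–Pöschel [KP] and Pöschel [P1]. For quasi-linear equations see [BBM] and [FG], where the excited modes are assumed generic. We use conservation of momentum as in [BFM, FR]. The counting in Section 6.2 follows [P2], and parity arguments for twist determinants appear in [PP].

**Quasi-linear Klein–Gordon operators.** Reducibility with second order perturbations was proved in [BFPT]. The idea of removing these perturbations by quasi-periodic null coordinates is due to Chatzikaleas and Smulevici [CS]. We include the coordinates among the unknowns and linearize with Alinhac's good unknown [A]. Correcting a torus and its Floquet frame together is classical [M, E], and so is the use of the tangent vectors to the torus [BB]. No theorem from these works is needed below.

### 1.3 Ideas of the proof

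In mass coordinates, (1.1) is a scalar quasi-linear Klein–Gordon equation. In characteristic coordinates, its linearization has constant coefficients up to a potential (Section 2).

Measured in the characteristic frame, the nonlinear frequency shifts are given by a matrix with positive definite symmetric part, for all $a$ and $\vec\jmath$. This twist leaves only finitely many small divisors to examine (Section 3).

Section 4 gives a Newton step whose losses are estimated crudely. They are compensated by an approximate solution of high order, built in Section 5 even in the presence of exact resonances. Section 6 contains the iteration and the measure estimate.

We write $|\ell|$ for the $\ell^1$ norm, $\langle\ell\rangle\triangleq\max(1,|\ell|)$, and $\langle f\rangle$ for the average of a function on $\mathbb T^d$.

## 2 Link with a Klein–Gordon equation

### 2.1 Mass coordinates

For a function $w$ on $\mathbb T^d$, let $\partial_t=\omega\cdot\partial_\theta$ and $\partial_m=-k\cdot\partial_\theta$. We study
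$$\partial_t^2w+w+\rho^2\partial_m\rho=0,\qquad\rho\triangleq(1+\partial_mw)^{-1}.\tag{2.1}$$

**Lemma 2.1.** *Let $w$ be a small odd analytic solution of (2.1), and let $V\triangleq\langle\partial_tw\,\partial_mw\rangle$. Suppose that $\omega^*\triangleq\omega-Vk$ is rationally independent. Remove from $w$ its Fourier modes with $k\cdot\ell=0$. Then*
$$v_\pm(t,x)=a\,\big[(\partial_tw\pm\rho-V)\circ({\rm Id}-kw)^{-1}\big](\omega^*t-\vec\jmath x)$$
*solves (1.1) and has space average $\pm a$.*

*Proof.* The nonlinearity is an $m$-derivative and depends only on $\partial_mw$. So the removal preserves (2.1), $\rho$ and $V$.

Divide $x$, $v$ and $E$ by $a$. Put $x=m+w(\omega t-km)$, $u=\partial_tw$ and $E=w$. Then $dx=dm/\rho$, and in the variables $(t,x)$,
$$\rho_t+(\rho u)_x=0,\qquad u_t+uu_x+\rho\rho_x=-E,\qquad E_x=1-\rho .$$
Also $E$ has zero $x$-average. Thus $u\pm\rho$ solve the rescaled system.

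The $x$-average of $u$ is constant in time and equals the $m$-average of $\partial_tw\,\partial_mw$. The Fourier modes of the latter satisfy $k\cdot\ell=0$, hence $\omega\cdot\ell=\omega^*\cdot\ell\ne0$ for $\ell\ne0$. So this average is $V$. A Galilean change of velocity $V$ concludes. ∎

The linear wave corresponds to $w=\varepsilon w_1$, where
$$w_1\triangleq\sum_i\frac{\mathfrak a_i}{k_i}\sin\theta_i,\qquad \rho_1\triangleq-\partial_mw_1=\sum_i\mathfrak a_i\cos\theta_i .$$

### 2.2 Characteristic coordinates and linearization

The unknown is now $U=(W,T,Y,\omega,c_+,c_-)$. Here $W,T,Y$ are small odd real functions on $\mathbb T^d$, and $c_\pm$ are numbers close to $1$.

On each plane $\theta=\theta_*+\omega t^0-km^0$, introduce the coordinates $t=t^0+T$ and $m=m^0+Y$. The derivations $\partial_t,\partial_m$ are combinations of $\partial_{t^0}=\omega\cdot\partial_\theta$ and $\partial_{m^0}=-k\cdot\partial_\theta$, with coefficients rational in the first derivatives of $T,Y$. Set
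$$\rho\triangleq(1+\partial_mW)^{-1},\qquad D_\pm\triangleq\partial_{t^0}\pm c_\pm\partial_{m^0},\qquad A_\pm\triangleq D_\pm t,$$
$$F\triangleq\partial_t^2W+W+\rho^2\partial_m\rho,\qquad G_\pm\triangleq D_\pm m\mp\rho^2A_\pm,\qquad\mathcal F(U)\triangleq(F,G_+,G_-).$$
The function $F$ is odd and $G_\pm$ are even. If $F=0$, then $W\circ\Psi^{-1}$ solves (2.1), where $\Psi\triangleq{\rm Id}+\omega T-kY$. The equations $G_\pm=0$ say that $D_\pm$ is parallel to the characteristic field $\partial_\pm\triangleq\partial_t\pm\rho^2\partial_m$.

Define
$$c\triangleq\frac{c_++c_-}2,\qquad c'\triangleq\frac{c_+-c_-}2,\qquad\nu\triangleq\frac{\omega-c'k}{c},\qquad q\triangleq\frac{\rho A_+A_-}{c^2}.$$
Then $D_\pm=c\,(\nu\mp k)\cdot\partial_\theta$. The operator to be inverted is
$$\mathcal L\triangleq(\nu\cdot\partial_\theta)^2-(k\cdot\partial_\theta)^2+q .$$

In the next lemma, hats denote first variations. The sign $\equiv$ means equality up to terms that are linear both in $\mathcal F(U)$ and in the variation. These terms involve at most two derivatives of each, and their coefficients are rational in $U$ and its derivatives of order at most three.

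**Lemma 2.2.** *For a variation of $U$ at fixed $\omega$, write*
$$Z\triangleq\widehat T\partial_t+\widehat Y\partial_m=\zeta_+D_++\zeta_-D_-,\qquad h\triangleq\widehat W-ZW.$$
*Then*
$$\widehat F\equiv\frac{c^2}{\rho A_+A_-}\,\mathcal L(\rho h),\qquad
\widehat G_\pm\equiv\pm2\rho^2A_\mp\Big(\frac{\widehat c_\pm}{2c}-D_\pm\zeta_\mp\Big)\pm2\rho^3A_\pm\partial_mh.\tag{2.2}$$
*Moreover, the even functions $H_i\triangleq\partial_{\theta_i}W-\partial_{\theta_i}T\,\partial_tW-\partial_{\theta_i}Y\,\partial_mW$ satisfy $\mathcal L(\rho H_i)\equiv0$.*

*Proof.* The variations of $\partial_t$ and $\partial_m$ are $[Z,\partial_t]$ and $[Z,\partial_m]$. Hence
$$\widehat\rho=Z\rho-\rho^2h_m,\qquad\widehat F=ZF+Lh,\qquad Lh\triangleq h_{tt}-(\rho^4h_m)_m+h .$$
Let $\Box\triangleq\rho^2(\partial_t\rho^{-2}\partial_t-\partial_m\rho^2\partial_m)$. Direct expansion gives
$$\rho Lh=\Box(\rho h)-h\,\Box\rho+\rho h,\qquad\Box\rho=\rho-\rho^2-\rho^2\partial_mF .$$
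Thus $\rho Lh\equiv(\Box+\rho)(\rho h)$.

We have $D_\pm=A_\pm\partial_\pm+G_\pm\partial_m$. Compute $D_+D_-m$ in both orders. Modulo $G_\pm$ and their derivatives, this gives
$$D_+D_-t=-2A_+A_-\rho_t/\rho,\qquad D_+D_-m=-2A_+A_-\rho^3\rho_m.$$
The chain rule then yields $D_+D_-=A_+A_-\Box$ modulo the same terms. This proves the first formula.

For the second, suppose first that $\widehat c_\pm=0$. Since $[D_+,Z]=(D_+\zeta_+)D_++(D_+\zeta_-)D_-$, we get
$$\widehat G_+=ZG_++(D_+\zeta_+)G_++(D_+\zeta_-)(G_--2\rho^2A_-)+2\rho^3A_+h_m .$$
Since $2c\,\partial_{m^0}=D_+-D_-$, we also have $2c\,\partial_{c_+}G_+=G_+-G_-+2\rho^2A_-$. The computation for $G_-$ is symmetric.

The last assertion is the first formula for the variation $\partial_{\theta_i}(W,T,Y)$, for which $\widehat F=\partial_{\theta_i}F$. ∎

## 3 Linear dynamics and non-degeneracy

### 3.1 Small divisors

A *band* is a pair $b=(\sigma,n)\in\{\pm\}\times\mathbb Z$. Its wave vector is
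$$(\sigma\Omega_n,an)=\sigma(\cosh\eta_b,\sinh\eta_b).$$
The $2d$ bands $\pm(+,j_i)$ are called *tangential*, and we write $k_i=\sinh\eta_i$. The other bands are *normal*. We set
$$(n_b,\mu_b^0,\Omega_b)\triangleq(n,\sigma\Omega_n,\Omega_n)\ \text{ for normal }b,\qquad(n_b,\mu_b^0,\Omega_b)\triangleq(0,0,1)\ \text{ for tangential }b.$$

A *triple* $(\ell,b,b')$, with $\ell\in\mathbb Z^d$, is always required to satisfy the momentum condition $\vec\jmath\cdot\ell=n_b-n_{b'}$. It is *trivial* if $\ell=0$ and either $b=b'$ or both bands are tangential. It is *resonant* if
$$\Delta^0\triangleq\lambda\cdot\ell-\mu_b^0+\mu_{b'}^0=0 .$$

**Lemma 3.1.** *Three wave vectors of bands never sum to zero. Four do so only if they form two opposite pairs. Consequently, every resonant triple with $|\ell|\leqslant2$ is trivial.*

*Proof.* In null coordinates, the wave vectors are $(z,1/z)$ with $z\in\mathbb R\setminus\{0\}$. For three vectors, $\sum z_i=\sum z_i^{-1}=0$ gives $\sum z_i^2=0$, which is impossible. For four vectors, it makes the polynomial $\prod(X-z_i)$ even.

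A resonant triple with $|\ell|\le2$ is a vanishing sum of at most four wave vectors. The tangential ones contained in $\ell$ can be paired neither with each other nor with normal ones. So $\ell=0$, and then the triple is trivial. ∎

### 3.2 The twist property

The parameters will be $I_i\triangleq\mathfrak a_i^2/4$. Define
$$K(\eta)\triangleq\frac1{1+2\cosh2\eta},\qquad g_i\triangleq\frac1{K(\eta_i)}=3+4k_i^2,\qquad\mathsf d_i\triangleq\frac{k_i^2(15+16k_i^2)}{3g_i},$$
and $B_p(\eta)\triangleq1+g_pK(\eta-\eta_p)$. Section 5 shows that the second order frequency shifts are
$$\nu_i^{(2)}\triangleq-\frac1{\lambda_i}\Big(\mathsf d_ig_iI_i+\sum_pB_p(\eta_i)g_pI_p\Big),\qquad\mu_b^{(2)}\triangleq-\frac{\sigma}{\Omega_n}\sum_pB_p(\eta_b)g_pI_p,\tag{3.1}$$
for normal $b=(\sigma,n)$. We put $\mu_b^{(2)}\triangleq0$ for tangential $b$. To each triple we attach the linear form in $I$
$$\Delta^{(2)}\triangleq\nu^{(2)}\cdot\ell-\mu_b^{(2)}+\mu_{b'}^{(2)}.$$

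**Lemma 3.2 (Twist).**

*(i) For every $a>0$ and every $\vec\jmath$, the map $I\mapsto\nu^{(2)}$ is invertible.*

*(ii) If $\min_i|k_i|\geqslant\frac65$ and the form $\Delta^{(2)}$ is zero, then $|\ell|\leqslant2$.*

*Proof.* Let $\ell\in\mathbb R^d$, and let $x$ be the measure with masses $x_i\triangleq\ell_i/\lambda_i$ at the points $\eta_i$. Let $y$ carry the mass $-\sigma/\Omega_n$ at $\eta_b$ and the mass $\sigma'/\Omega_{n'}$ at $\eta_{b'}$, where tangential bands are omitted. In part (i), take $y=0$.

The vanishing of the form reads $\mathsf d_px_p+\int B_p\,d(x+y)=0$ for all $p$. Multiply by $x_p$ and sum. With $\bar x,\bar y$ the total masses,
$$\sum_p\mathsf d_px_p^2=-\bar x(\bar x+\bar y)-\sum_{\varsigma\in\{0,\pm1\}}\iint e^{2\varsigma\eta}K(\eta-\eta')\,dx(\eta)\,d(x+y)(\eta').\tag{3.2}$$

We use the classical integral
$$\int_{\mathbb R}\frac{\cos su}{\cosh u+\cos\alpha}\,du=\frac{2\pi\sinh\alpha s}{\sin\alpha\,\sinh\pi s}$$
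with $\alpha=\pi/3$. Fourier inversion and a shift of contour give
$$e^{\varsigma\eta}K(\eta)=\frac{\sqrt3}{2\pi}\int_{\mathbb R}\frac{e^{3{\rm i}t\eta/\pi}}{\phi_\varsigma(t)}\,dt,\qquad\phi_\varsigma(t)\triangleq1+2\cosh\Big(t+\frac{{\rm i}\pi\varsigma}3\Big).$$
The real parts $\operatorname{Re}\phi_0=1+2\cosh t$ and $\operatorname{Re}\phi_{\pm1}=1+\cosh t$ are positive.

Put $x_\varsigma(t)\triangleq\int e^{\varsigma\eta+3{\rm i}t\eta/\pi}dx(\eta)$, and define $y_\varsigma$ likewise. The double integral in (3.2) equals
$$\frac{\sqrt3}{2\pi}\int_{\mathbb R}\operatorname{Re}\frac{x_\varsigma\,\overline{(x_\varsigma+y_\varsigma)}}{\phi_\varsigma}\,dt\ \geqslant\ -\frac{\sqrt3}{2\pi}\int_{\mathbb R}\frac{|y_\varsigma|^2}{4\operatorname{Re}\phi_\varsigma}\,dt,$$
by minimizing pointwise in $x_\varsigma$. Also $-\bar x(\bar x+\bar y)\leqslant\bar y^2/4$. For $y=0$ we obtain $\sum\mathsf d_px_p^2\leqslant0$. Since $\mathsf d_p>0$, this gives $\ell=0$ and proves (i).

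For (ii), the number $\frac{\sqrt3}{2\pi}\int dt/\operatorname{Re}\phi_\varsigma$ equals $\frac13$ for $\varsigma=0$ and $\frac{\sqrt3}\pi$ for $\varsigma=\pm1$. Apply Cauchy–Schwarz to the two masses of $y$, and use $2\cosh2\eta_b=4\Omega_b^2-2$. This gives
$$\sum_p\frac{\mathsf d_p}{\lambda_p^2}\,\ell_p^2\leqslant\sup_{\Omega\geqslant1}\frac1{\Omega^2}\Big(\frac43+\frac{\sqrt3}\pi(4\Omega^2-2)\Big)=\frac43+\frac{2\sqrt3}\pi<\frac52 .$$
The inequality $\mathsf d_p/\lambda_p^2\geqslant\frac56$ is equivalent to $12k_p^4-5k_p^2-15\geqslant0$, which holds for $|k_p|\geqslant\frac65$. Hence $\sum\ell_p^2<3$, and so $|\ell|\leqslant2$ for integer $\ell$. ∎

Since $\mu_b^{(2)}=O(1/\Omega_b)$, part (i) and the momentum condition have the following consequence. There is $c_0>0$ such that
$$|\nabla_I\Delta^{(2)}|\geqslant c_0|\ell|\quad\text{for all triples outside a finite list.}\tag{3.3}$$
Indeed, this holds for large $\ell$. For bounded $\ell\ne0$ it holds once one of $|n_b|,|n_{b'}|$ is large, because then both are. The list and $c_0$ can be chosen uniformly for $a$ in a compact subset of $(0,\infty)$.

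### 3.3 The exceptional set

For $\xi=\sinh\eta$, $\xi'=\sinh\eta'$ and $\chi=\cosh(\eta-\eta')$, set
$$\mathsf T(\xi,\xi')\triangleq12+\frac{64\chi\xi\xi'+24}{4\chi^2-1}.$$
Let $\mathsf T_{ip}\triangleq\mathsf T(k_i,k_p)$ for $i\ne p$, and $\mathsf T_{ii}\triangleq\frac12\mathsf T(k_i,k_i)=10+\frac{32}3k_i^2$.

Let $\Lambda$ be the integer, depending only on $d$, that is fixed in Section 5. We define $\mathscr E(\vec\jmath)$ as the set of $a>0$ for which one of the following conditions fails.

- **(C1)** $(\lambda\pm k)\cdot\ell\neq0$ whenever $|\ell|\leqslant\Lambda$ and $k\cdot\ell\ne0$.
- **(C2)** The form $\Delta^{(2)}$ is nonzero for every non-trivial resonant triple.
- **(C3)** The matrix $\mathsf T^*_{ip}\triangleq\mathsf T_{ip}+4\lambda_i\lambda_p/(k_ik_p)$ is invertible.

**Proposition 3.3.** *The set $\mathscr E(\vec\jmath)$ consists of algebraic numbers and is finite in each $[a_0,\infty)$. Moreover, Theorem 1.2 holds.*

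*Proof.* All the functions involved are analytic in $a>0$ and algebraic over $\mathbb Q(a)$. Such a function, if it is not identically zero, has finitely many zeros, and they are algebraic.

▶ *Condition (C1).* The function $\lambda\cdot\ell$ is even in $a$, while $k\cdot\ell$ is odd and nonzero. So their sum and difference do not vanish identically.

▶ *Condition (C2).* By Lemmas 3.1 and 3.2(ii), it holds when $a\min|j_i|\geqslant\frac65$. In particular, for no non-trivial triple do $\Delta^0$ and $\nabla_I\Delta^{(2)}$ both vanish identically in $a$. On $[a_0,\frac65]$, only finitely many triples can violate (C2), by (3.3).

▶ *Condition (C3).* As $a\to\infty$, the entries $\mathsf T^*_{ip}/(32k_ik_p)$ have the following limits:

- $\frac13$ on the diagonal;
- $0$ if $j_ij_p<0$;
- $\dfrac{rs(r^2+s^2)}{r^4+r^2s^2+s^4}$ otherwise, where $j_i/j_p=r/s$ in lowest terms.

The last fraction has an even numerator and an odd denominator. The limit matrix is therefore congruent to the identity modulo $2$, so it is invertible.

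▶ *Theorem 1.2.* The functions $(\lambda\pm k)\cdot\ell$, for $0<|\ell|\leqslant\Lambda$, and $\prod k_i^2\det\mathsf T^*$ are nonzero analytic algebraic functions of $k\in\mathbb R^d$. Each one vanishes only where the constant term of its minimal polynomial does. Take for $\mathcal P_d$ the product of these constant terms. ∎

## 4 Reducibility and approximate inverse

### 4.1 Functional setting

From now on, $a\notin\mathscr E(\vec\jmath)$ is fixed. All objects depend on $I$ in a compact set $\mathcal O\subset(0,\infty)^d$, and $\mathfrak a_i=2\sqrt{I_i}$. The norm $|\cdot|_{\mathcal O}$ is the sum of the supremum and the Lipschitz seminorm. *All $O(\cdot)$ estimates include this Lipschitz dependence.* For functions we use the algebra norm
$$\|f\|_s\triangleq\sum_\ell e^{s|\ell|}|f(\ell)|_{\mathcal O}.$$

Vectors are families $z_b(\ell)$ with $\vec\jmath\cdot\ell=n_b$. They carry the same norm, summed over $b$. Matrices are families $P_{bb'}(\ell)$ indexed by triples, and they act by convolution in $\ell$. We set
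$$|P|_s\triangleq(2d+2)\sum_\ell e^{s|\ell|}\sup_{b,b'}\Omega_b\,|P_{bb'}(\ell)|_{\mathcal O}.$$
At most $2d+2$ bands share a given value of $n_b$. So this norm is submultiplicative and bounds the action on vectors.

Let $(\mathcal Rz)_b(\ell)\triangleq z_{-b}(-\ell)$. A vector is *even* if $\mathcal Rz=z$ and *odd* if $\mathcal Rz=-z$. A matrix with real entries is *reversible* if it anticommutes with $\mathcal R$, and *reversibility preserving* if it commutes with $\mathcal R$.

We now write $\mathcal L$ as a first order system. Let $\partial_\nu$ and $\Omega$ be the Fourier multipliers $\nu\cdot\ell$ and $\Omega_{\vec\jmath\cdot\ell}$. For a pair $z=(z_+,z_-)$ and functions $\psi,f$, put
$$(\mathcal Hz)_\sigma\triangleq(\partial_\nu-\sigma\Omega)z_\sigma-\frac\sigma{2\Omega}(q-1)(z_++z_-),$$
$$(\mathcal Z\psi)_\sigma\triangleq\frac12\Big(\psi+\frac{\sigma}{\Omega}\partial_\nu\psi\Big),\qquad(\mathcal Yf)_\sigma\triangleq-\frac\sigma{2\Omega}f .$$
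Then $\mathcal H\mathcal Z=\mathcal Y\mathcal L$. Conversely, adding and subtracting the two components gives
$$\mathcal Hz=\mathcal Yf+e\quad\Longrightarrow\quad\mathcal L(z_++z_-)=f-\partial_\nu(e_++e_-)-\Omega(e_+-e_-).\tag{4.1}$$

We regard a pair as a vector by assigning the coefficient $z_\sigma(\ell)$ to the band $(\sigma,\vec\jmath\cdot\ell)$. On the tangential band $\pm(+,j_i)$, we relabel the index $\ell\pm e_i$ as $\ell$. With these conventions, $\mathcal H=\partial_\nu-\mathcal A$, where $\mathcal A$ is reversible. Up to the term containing $q-1$, the matrix $\mathcal A$ is diagonal, with entries $\mu_b^0$ on normal bands and $\pm(\lambda_i-\nu_i)$ on tangential ones. The map $\mathcal Z$ preserves parity and $\mathcal Y$ reverses it.

A *normal form* $\mathcal N$ is a reversible matrix supported on trivial triples. It consists of real numbers $\mu_b$ on the normal bands and of a $2d\times2d$ tangential block $N$. With $\mu_b\triangleq0$ on tangential bands, its divisors are
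$$\Delta\triangleq\nu\cdot\ell-\mu_b+\mu_{b'}.$$
We denote by $[P]$ the restriction of a matrix $P$ to trivial triples.

A *state* $(U,\Phi,\mathcal N)$ of width $s$ consists of an unknown $U$, a reversibility preserving matrix $\Phi$ and a normal form $\mathcal N$, such that
$$\begin{gathered}W=\varepsilon w_1+O(\varepsilon^2),\quad T,Y=O(\varepsilon),\quad\omega-\lambda,\ c_\pm-1=O(\varepsilon^2),\\ |\Phi-{\rm Id}|_s=O(\varepsilon),\qquad|\mathcal N-\operatorname{diag}\mu^0_b|_s=O(\varepsilon^2).\end{gathered}\tag{4.2}$$
The bounds on $W,T,Y$ are in $\|\cdot\|_s$ and include four derivatives. The state has *error* $\delta$ if
$$\|\mathcal F(U)\|_s\leqslant\delta,\qquad\Phi^{-1}\mathcal H\Phi=\partial_\nu-\mathcal N-P,\qquad|P|_s\leqslant\delta .$$

### 4.2 The Newton step

**Proposition 4.1.** *There is $\kappa=\kappa(d)\in\mathbb N$ such that the following holds for small $\varepsilon$. Let $0<\gamma\leqslant\varepsilon$ and $\frac12+\gamma\leqslant s\leqslant1$. Consider a state of width $s$ and error $\delta\leqslant\gamma^{\kappa+1}$. Assume that, on $\mathcal O$,*
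$$|(\nu\pm k)\cdot\ell|\geqslant\gamma|\ell|^{-d}\quad(\ell\ne0),\qquad|\Delta|\geqslant\gamma^2\langle\ell\rangle^{-2d-2}\quad\text{for all non-trivial triples}.\tag{4.3}$$
*Then there is a state of width $s-\gamma$ and error $\gamma^{-\kappa}\delta^2$. It differs from the first by at most $\gamma^{-\kappa}\delta$ in the norms of (4.2).*

*Proof.* Write $X\prec\delta$ if $X$ is bounded by $\gamma^{-C}\delta$, with $C=C(d)$, after the width is reduced by a fixed fraction of $\gamma$. Differentiation, division by $\varepsilon$ and division by the quantities in (4.3) all preserve this relation. For the Lipschitz part, note that $\Delta$ has Lipschitz constant $O(\langle\ell\rangle)$, uniformly in $b,b'$. Let $\pi z\in\mathbb C^{2d}$ denote the tangential components of $z$ at $\ell=0$.

▶ *The tangential block.* By Lemma 2.2, the even vectors $z^i\triangleq\Phi^{-1}\mathcal Z(\rho H_i)$ satisfy $(\partial_\nu-\mathcal N)z^i\prec\delta$. Hence $N\pi z^i\prec\delta$.

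Since $H_i=\varepsilon\frac{\mathfrak a_i}{k_i}\cos\theta_i+O(\varepsilon^2)$, the vectors $\varepsilon^{-1}\pi z^i$ are $O(\varepsilon)$-close to a basis of the even subspace of $\mathbb C^{2d}$. So the restriction of $N$ to this subspace is $\prec\delta$, and we move it into $P$. The remaining block maps odd vectors to even ones and annihilates even ones. Thus $N^2=0$.

It follows that $\partial_\nu-\mathcal N$ acts on each block of a vector as a divisor $\Delta$ plus an operator of square zero. Likewise, $X\mapsto[\partial_\nu-\mathcal N,X]$ acts on each block of a matrix as a divisor plus an operator of cube zero. Off the trivial blocks, both are inverted by finite Neumann series, and the inverses preserve $\prec$.

▶ *The equation for $F$.* For $\widehat\omega\in\mathbb R^d$, put
$$f\triangleq-c^{-2}\rho A_+A_-\,(F+\partial_\omega F\cdot\widehat\omega),\qquad\tilde f\triangleq\Phi^{-1}\mathcal Yf .$$
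The vector $\tilde f$ is even with imaginary entries, so $\pi\tilde f=0$ is a system of $d$ real equations. We have
$$\partial_{\omega_i}F=-2\varepsilon\lambda_i\frac{\mathfrak a_i}{k_i}\sin\theta_i+O(\varepsilon^2).$$
Therefore this system has a unique solution $\widehat\omega\prec\delta$.

Now solve $(\partial_\nu-\mathcal N)z=\tilde f$ with $\pi z=0$. The solution is odd, has imaginary entries and is $\prec\delta$. Moreover $\mathcal H\Phi z=\mathcal Yf-\Phi Pz$. By (4.1), the odd real function $h\triangleq\rho^{-1}\big((\Phi z)_++(\Phi z)_-\big)$ satisfies
$$h\prec\delta,\qquad\mathcal L(\rho h)-f\prec\delta^2 .$$

▶ *The equations for $G_\pm$.* Guided by (2.2), we solve
$$D_\pm\zeta_\mp-\frac{\widehat c_\pm}{2c}=\frac{2\rho^3A_\pm\partial_mh\pm(G_\pm+\partial_\omega G_\pm\cdot\widehat\omega)}{2\rho^2A_\mp}.$$
The right side is even. The constant $\widehat c_\pm$ removes its average, and (4.3) gives an odd solution $\zeta_\mp\prec\delta$.

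Set $Z=\zeta_+D_++\zeta_-D_-$ and $(\widehat W,\widehat T,\widehat Y)\triangleq(h+ZW,Zt,Zm)$. Let $U^+\triangleq U+\widehat U$. Then $\widehat U\prec\delta$. Lemma 2.2 and Taylor's formula give $\mathcal F(U^+)\prec\delta^2$.

▶ *The new reduction.* The changes in $\nu$ and $q$ are $\prec\delta$. The commutator of $\partial_{\nu^+-\nu}$ with $\Phi$ has entries $(\nu^+-\nu)\cdot\ell\ \Phi_{bb'}(\ell)$. Hence
$$\Phi^{-1}\mathcal H(U^+)\Phi=\partial_{\nu^+}-\mathcal N-P',\qquad P'\prec\delta,$$
and $P'$ is reversible. Solve $[\partial_\nu-\mathcal N,X]=P'-[P']$ with $[X]=0$. The matrix $X\prec\delta$ is reversibility preserving.

Put $\Phi^+\triangleq\Phi({\rm Id}+X)$ and $\mathcal N^+\triangleq\mathcal N+[P']$. The new remainder is
$$P^+=({\rm Id}+X)^{-1}\big(P'X-X[P']-[\partial_{\nu^+-\nu},X]\big)\prec\delta^2 .$$
The relation $\prec$ was used a bounded number of times, which defines $\kappa$. ∎

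## 5 Approximate solutions of high order

Fix $M\triangleq4\kappa+6$.

**Proposition 5.1.** *There is a finite union of hyperplanes such that every $I^*\in(0,\infty)^d$ outside it is the center of a closed ball $\mathcal O_0$ with the following property. On $\mathcal O_0$ there is a state of width $1$ and error $O(\varepsilon^M)$, for which*
$$\nu=\lambda+\varepsilon^2\nu^{(2)}+O(\varepsilon^3),\qquad\mu_b=\mu_b^0+\varepsilon^2\mu_b^{(2)}+O(\varepsilon^3/\Omega_b).\tag{5.1}$$
*Moreover, with $V\triangleq\langle\partial_tW\,\partial_mW\det D\Psi\rangle$ and $\omega^*\triangleq\omega-Vk$,*
$$\omega_i^*=\lambda_i+\varepsilon^2\frac{k_i^2}{2\lambda_i}\sum_p\mathsf T^*_{ip}I_p+O(\varepsilon^3).\tag{5.2}$$

*Proof.* We build power series in $\varepsilon$ whose coefficients have finite Fourier support and are smooth in $I$. Each construction stops when its residual is $O(\varepsilon^M)$.

The number of products performed is bounded in terms of $M$. Each inversion or relabeling raises the Fourier degree by at most two. So all indices that occur satisfy $|\ell|\leqslant\Lambda$, with $\Lambda$ depending only on $M$. This is the integer in (C1).

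▶ *The divisors.* Fix $\ell$ with $|\ell|\leqslant\Lambda$ and let $|n_b|\to\infty$. If the signs of $b$ and $b'$ differ, then $|\Delta^0|\to\infty$. If they agree and $k\cdot\ell\neq0$, then $\Delta^0$ approaches one of the numbers $(\lambda\pm k)\cdot\ell$, which are nonzero by (C1). If they agree and $k\cdot\ell=0$, then $b=b'$, $\Delta^0=\lambda\cdot\ell$ and $\Delta^{(2)}=\nu^{(2)}\cdot\ell$.

So the nonzero values of $\Delta^0$ are bounded away from zero, and the non-trivial resonant triples give finitely many forms $\Delta^{(2)}$. These forms are nonzero by (C2). We exclude their kernels and choose $\mathcal O_0$ disjoint from them.

Put $\Gamma\triangleq\{\ell:\lambda\cdot\ell=k\cdot\ell=0\}$ and $Q(\ell)\triangleq1+(k\cdot\ell)^2-(\lambda\cdot\ell)^2$. We say that $\ell$ is *on shell* if $Q(\ell)=0$. In that case $(\lambda\cdot\ell,k\cdot\ell)$ is the wave vector of a band.

▶ *The cubic interaction.* For $\mathsf s=\partial_mw$, equation (2.1) gives
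$$(1+\partial_t^2-\partial_m^2)\mathsf s=\partial_m^2\big(-2\mathsf s^2+\tfrac{10}3\mathsf s^3+\cdots\big).$$
Consider two waves with rapidities $\eta,\eta'$, in the notation of Section 3.3. Their sum and difference have $Q=-1-2\chi$ and $Q=-1+2\chi$. Eliminate these two harmonics. The squared frequency of the first wave is then shifted by $\xi^2|\mathsf s'|^2$ times
$$20+16\Big(\frac{(\xi+\xi')^2}{2\chi+1}-\frac{(\xi-\xi')^2}{2\chi-1}\Big)=\mathsf T(\xi,\xi'),$$
where $\mathsf s'$ is the Fourier coefficient of the second wave. We used $\xi^2+\xi'^2=\chi^2-1+2\chi\xi\xi'$. The self-interaction coefficient is $\frac12\mathsf T(\xi,\xi)$. Accordingly, we set
$$\omega_i^{(2)}\triangleq\frac{k_i^2}{2\lambda_i}\sum_p\mathsf T_{ip}I_p,\qquad c^{(2)}\triangleq2\sum_pg_pI_p,\qquad c'^{(2)}\triangleq8\sum_p\lambda_pk_pI_p .$$
The same relation between $\xi,\xi',\chi$ yields, after clearing the denominator,
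$$\xi^2\,\mathsf T(\xi,k_p)=16\,\xi\cosh\eta\;\lambda_pk_p+4g_p\cosh^2\eta-2g_pB_p(\eta).\tag{5.3}$$
Since $k_i^2\mathsf T_{ii}=2g_i\mathsf d_i$, comparison with (3.1) gives
$$\omega^{(2)}=\nu^{(2)}+c^{(2)}\lambda+c'^{(2)}k .\tag{5.4}$$

▶ *Step 1: solving (2.1).* Write $w=\varepsilon\mathsf v+\varepsilon^2w'$ and $\omega=\lambda+\varepsilon^2\omega'$, where $\mathsf v$ is supported on shell and $w'$ off shell. The off-shell equations determine $w'$ order by order in terms of $\mathsf v$ and $\omega'$.

By Lemma 3.1, the on-shell equations have no term of order $\varepsilon^2$. After division by $\varepsilon^3$, they read $\mathcal G(\mathsf v,\omega')+O(\varepsilon)=0$, where
$$\mathcal G_\ell=-2(\lambda\cdot\ell)(\omega'\cdot\ell)\,\mathsf v(\ell)+\text{a cubic convolution in }\mathsf v.$$
The cubic coefficients depend only on the wave vectors, and only paired wave vectors contribute. If $\mathsf v$ is supported on $\{\pm e_i\}$, with coefficients $\mathsf v_{\pm i}$, then so is $\mathcal G$, and
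$$\mathcal G_{\pm e_i}=\mathsf v_{\pm i}\Big(-2\lambda_i\omega_i'+k_i^2\sum_p\mathsf T_{ip}k_p^2\,\mathsf v_p\mathsf v_{-p}\Big).$$
Thus $\mathcal G(w_1,\omega^{(2)})=0$. The linearization at this point splits into three kinds of blocks.

- Let $\ell$ belong to a normal band $b=(\sigma,n)$. The block is the scalar
$$-2(\lambda\cdot\ell)(\omega^{(2)}\cdot\ell)+a^2n^2\sum_p\mathsf T(\sigma an,k_p)I_p .$$
By (5.3) and (5.4), it equals $-2\sigma\Omega_n(\nu^{(2)}\cdot\ell-\mu_b^{(2)})$. This is nonzero on $\mathcal O_0$.

- On the sites $\ell'\pm e_i$, with $\ell'\in\Gamma\setminus\{0\}$, the block is
$$h\mapsto\mp2\lambda_i(\nu^{(2)}\cdot\ell')\,h_{\pm i}+\mathsf v_{\pm i}\,k_i^2\sum_p\mathsf T_{ip}k_p^2\,(\mathsf v_{-p}h_p+\mathsf v_ph_{-p}).$$
Divide the rows by $\mp2\lambda_i$. The second term then takes values of the form $h_{\pm i}=\pm t_i\mathsf v_{\pm i}$, which it annihilates. So it has square zero, and the block is invertible.

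- On the sites $\pm e_i$, oddness leaves $d$ real equations. They are solved by varying $\omega'$, because $\mathfrak a_i\ne0$.

We can therefore solve at every order, with $w$ odd and real. The coefficient $w_2$ of $\varepsilon^2$ is supported in
$$\Sigma\triangleq\{|\ell|\leqslant2\}\cup\{Q=0\}.$$

▶ *Step 2: characteristic coordinates.* We seek odd functions $\beta_\pm$ and constants $c_\pm$ with
$$\partial_\pm\beta_\pm=\pm(c_\pm-\rho^2).$$
On modes in $\Gamma$, the operator $\partial_\pm$ acts exactly as $\omega\cdot\partial_\theta$. The equation off $\Gamma$ therefore involves only the part of $\beta_\pm$ off $\Gamma$. It is solved order by order, since $(\lambda\mp k)\cdot\ell\neq0$ there by (C1).

On $\Gamma$, the equation reads $\omega\cdot\partial_\theta\beta_\pm=\pm\big(c_\pm-\rho^2(1+\partial_m\beta_\pm)\big)$. Its average determines $c_\pm$. Up to order $\varepsilon^2$, the right side consists of constants, $m$-derivatives and products of two first harmonics. So its coefficients on $\Gamma\setminus\{0\}$ are $O(\varepsilon^3)$. We divide them by $\omega\cdot\ell=\varepsilon^2\nu^{(2)}\cdot\ell+O(\varepsilon^3)$ and obtain $\beta_\pm=O(\varepsilon)$.

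At first order,
$$\partial_m\beta_\pm=\pm\varepsilon\sum_i\frac{2k_i}{\lambda_i\mp k_i}\,\mathfrak a_i\cos\theta_i+O(\varepsilon^2).$$
Also $\langle\rho^2\rangle=1+6\varepsilon^2\sum I_p+O(\varepsilon^3)$. Hence
$$c_\pm=1+\varepsilon^2\big(c^{(2)}\pm c'^{(2)}\big)+O(\varepsilon^3).$$
With (5.4), this gives the expansion of $\nu$ in (5.1). Since $V=-2\varepsilon^2\sum_p\lambda_pI_p/k_p+O(\varepsilon^3)$, we also obtain (5.2).

Define $t^0,m^0$ by
$$m^0\mp c_\pm t^0=m\mp c_\pm t+\beta_\pm(\omega t-km).$$
These two functions are annihilated by $\partial_\pm$, respectively. Inverting the change of variables as a power series gives $T$, $Y$ and $W=w\circ\Psi$, with $\mathcal F(U)=O(\varepsilon^M)$.

Apply $D_\pm=A_\pm\partial_\pm$ to the opposite characteristic function. Modulo $\varepsilon^M$, and in the old variables, this gives $A_\pm=c\,\rho^{-2}(1+\partial_m\beta_\mp)^{-1}$. Therefore
$$q=\frac1{\rho^3(1+\partial_m\beta_+)(1+\partial_m\beta_-)},\qquad\frac{\partial(t^0,m^0)}{\partial(t,m)}=\frac{\rho^2(1+\partial_m\beta_+)(1+\partial_m\beta_-)}c .$$
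The product of these two expressions is $(1+\partial_mw)/c$. So the average of $q$ in the new variables is $1/c$. Writing $q=1+\varepsilon q_1+\varepsilon^2q_2+\cdots$ in the new variables, we find
$$q_1=-\sum_pg_p\mathfrak a_p\cos\theta_p,\qquad\langle q_2\rangle=-2\sum_pg_pI_p.\tag{5.5}$$
Moreover, $q_2$ is supported in $\Sigma$. This is clear in the old variables. The first order part of the change of variables is supported in $\{\pm e_i\}\cup\Gamma$, so composition only adds modes in $\Sigma$.

▶ *Step 3: reduction of $\mathcal H$.* Let $\mathcal H_0\triangleq\partial_\lambda-\operatorname{diag}\mu_b^0$. Conjugation by ${\rm Id}+\varepsilon^rX$ removes the non-resonant entries of order $r$, with $X$ obtained by dividing them by $\Delta^0$.

By Lemma 3.1, there are no resonant entries at order one. At order two, each entry comes either from two first harmonics or from one on-shell mode of $q_2$. By the same lemma, the resonant ones lie on trivial triples. We thus reach
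$$\mathcal H_0+\varepsilon^2\mathcal H_2+O(\varepsilon^3),\qquad\mathcal H_2=\partial_{\nu^{(2)}}-\mathcal N_2,$$
where $\mathcal N_2$ is a normal form.

We compute its entry on a normal band $b=(\sigma,n)$. The two intermediate bands combine through
$$\sum_{\sigma''=\pm}\frac{\sigma''}{2\Omega''(\varpi-\sigma''\Omega'')}=\frac1{\varpi^2-\Omega''^2}.$$
With $\chi_p=\cosh(\eta_b-\eta_p)$ and (5.5), the entry is
$$\frac\sigma{2\Omega_n}\Big(\langle q_2\rangle-\sum_pg_p^2I_p\Big(\frac1{-1-2\chi_p}+\frac1{-1+2\chi_p}\Big)\Big)=\mu_b^{(2)}.$$

The tangential block $N_2$ has square zero. Indeed, $\mathcal H\mathcal Z(\rho H_i)=O(\varepsilon^M)$ by Lemma 2.2. After conjugation, the $\pi$-component of this relation at order $\varepsilon^3$ says that $N_2$ vanishes on the even subspace. Reversibility then gives $N_2^2=0$.

At each order $r\geqslant3$, first remove the non-resonant entries as above. Then conjugate by ${\rm Id}+\varepsilon^{r-2}X$, with $X$ supported on resonant triples. Such an $X$ commutes with $\mathcal H_0$, so the operator changes by $\varepsilon^r[\mathcal H_2,X]+O(\varepsilon^{r+1})$. On each non-trivial resonant block, $[\mathcal H_2,\cdot\,]$ is $\Delta^{(2)}$ plus a nilpotent operator, and is therefore invertible. So all non-trivial entries of order $r$ can be removed.

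The divisors used are bounded away from zero uniformly in the bands. Hence every $X$ has finite norm $|\cdot|_1$, and it is reversibility preserving. The product of these conjugations is $\Phi$. ∎

**Remark 5.2.** The functions $a\mapsto\Omega_n$, $n\geqslant0$, are linearly independent, as their branch points show. If the $|j_i|$ are distinct, $\Delta^0$ can therefore vanish identically in $a$ only when $|\ell|\leqslant2$. By Lemma 3.1, for transcendental $a$ there is then no non-trivial resonant triple, and no hyperplane is excluded.

## 6 Construction of quasi-periodic solutions

### 6.1 The iteration

Start from the state of Proposition 5.1, and set
$$\gamma_n\triangleq\varepsilon^42^{-n},\qquad s_0\triangleq1,\qquad s_{n+1}\triangleq s_n-\gamma_n .$$
Suppose that the $n$-th state is defined on $\mathcal O_n$, with error $\delta_n$. Let $\mathcal O_{n+1}\subset\mathcal O_n$ be the compact set where it satisfies (4.3) with $\gamma=\gamma_n$. Apply Proposition 4.1 on $\mathcal O_{n+1}$.

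Since $\gamma_n\gamma_{n+2}=\gamma_{n+1}^2$, the numbers $\epsilon_n\triangleq\delta_n\gamma_{n+1}^{-\kappa}$ satisfy $\epsilon_{n+1}\leqslant\epsilon_n^2$. By the choice of $M$, we have $\epsilon_0\leqslant\varepsilon^5$. So the hypothesis $\delta_n\leqslant\gamma_n^{\kappa+1}$ always holds, and the corrections sum to $O(\varepsilon^5)$. In particular, (4.2), (5.1) and (5.2) hold at every step with uniform constants.

On $\mathcal O_\infty\triangleq\bigcap_n\mathcal O_n$, the states converge in width $\frac12$. The limit satisfies
$$\mathcal F(U)=0,\qquad\Phi^{-1}\mathcal H\Phi=\partial_\nu-\mathcal N,\qquad N^2=0.\tag{6.1}$$

### 6.2 Measure of the set of amplitudes

**Proposition 6.1.** *For every ball $\mathcal B\subset\mathcal O_0$ of radius $\varrho$, we have $|\mathcal B\setminus\mathcal O_\infty|\leqslant C\varepsilon^2\varrho^{d-1}$.*

*Proof.* Fix $n$ and write $\gamma=\gamma_n$. By (5.1), on $\mathcal O_n$,
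$$\Delta=\Delta^0+\varepsilon^2\Delta^{(2)}+O(\varepsilon^3\langle\ell\rangle).$$
By (3.3) and (C2), after decreasing $c_0$, each non-trivial triple falls into one of two cases.

In the first case, $\ell$ is bounded and $|\Delta^0|\geqslant c_0$. Then (4.3) holds for small $\varepsilon$.

In the second case, $|\nabla_I\Delta^{(2)}|\geqslant c_0\langle\ell\rangle$. On lines parallel to this gradient,
$$|\Delta(I)-\Delta(I')|\geqslant\tfrac12c_0\varepsilon^2\langle\ell\rangle\,|I-I'|.$$
By Fubini's theorem, for every $\alpha>0$,
$$\big|\{I\in\mathcal B\cap\mathcal O_n:|\Delta|<\alpha\}\big|\leqslant C\alpha\,\varepsilon^{-2}\langle\ell\rangle^{-1}\varrho^{d-1}.\tag{6.2}$$
By Lemma 3.2(i), the same bound holds for $(\nu\pm k)\cdot\ell$ with $\ell\ne0$. Summing over $\ell$, the first condition in (4.3) removes a set of measure at most $C\gamma\varepsilon^{-2}\varrho^{d-1}$.

Assume now that this first condition holds. Consider a non-trivial triple with $|n_b|\geqslant C_1\langle\ell\rangle^{d+1}/\gamma$, where $C_1$ is large. Both bands are then normal. If their signs differ, $|\Delta|\geqslant1$. Otherwise $\ell\ne0$ and $\mu_b-\mu_{b'}=\pm k\cdot\ell+O(1/|n_b|)$, so that $|\Delta|\geqslant\frac12\gamma|\ell|^{-d}$. In both cases (4.3) holds.

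For each $\ell$, there remain $O(\langle\ell\rangle^{d+1}/\gamma)$ triples. Apply (6.2) to them with $\alpha=\gamma^2\langle\ell\rangle^{-2d-2}$. Together they remove at most
$$C\gamma\varepsilon^{-2}\varrho^{d-1}\sum_\ell\langle\ell\rangle^{-d-2}.$$
Finally, $\sum_n\gamma_n=2\varepsilon^4$. ∎

### 6.3 Proof of Theorem 1.1

The properties of $\mathscr E(\vec\jmath)$ were established in Proposition 3.3.

Suppose first that all $\mathfrak a_i$ are nonzero and that $I^*=(\mathfrak a_i^2/4)_i$ avoids the hyperplanes of Proposition 5.1. This excludes finitely many quadrics. The shifts $\theta_i\mapsto\theta_i+\pi$ preserve parity, so we may assume that $\mathfrak a_i>0$.

By Proposition 6.1, the set $\mathcal O_\infty$ meets the ball of center $I^*$ and radius $\varepsilon$ in a set of positive measure. By (5.2) and (C3), the argument leading to (6.2) applies to $\omega^*\cdot\ell$ for all $\ell\ne0$. So $\omega^*$ is rationally independent for almost every $I\in\mathcal O_\infty$. Choose such an $I$ with $|I-I^*|\leqslant\varepsilon$.

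By (6.1), the odd analytic function $w=W\circ\Psi^{-1}$ solves (2.1). It equals $\varepsilon w_1+O(\varepsilon^2)$, with $w_1$ evaluated at $I^*$. Lemma 2.1 now gives the layer, with $\mathtt p_\pm=O(\varepsilon)$ and $\omega^*=\lambda+O(\varepsilon^2)$. All changes of variables are $O(\varepsilon)$-close to the identity, so these bounds hold for $|\operatorname{Im}\theta|<\frac14$.

For an arbitrary $\mathfrak a$, take a sequence $\mathfrak a^{(n)}\to\mathfrak a$ avoiding the quadrics. Use the solution attached to $\mathfrak a^{(n)}$, with $n=n(\varepsilon)$ tending to infinity slowly enough. Then $\mathtt p_\pm\to0$ and $\omega^*\to\lambda$.

It remains to prove linear stability. Let $\tau=ct^0$ and $y=m^0-c't^0$, so that $\theta=\nu\tau-ky$. By Lemma 2.2, a space-periodic solution $h$ of the linearization of (2.1) corresponds to a solution $\psi=\rho h$ of
$$\psi_{\tau\tau}-\psi_{yy}+q(\nu\tau-ky)\,\psi=0 .$$
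Write this equation in the first order form of Section 4.1. By (6.1), the bounded invertible operator $\sum_\ell\Phi(\ell)e^{{\rm i}\ell\cdot\nu\tau}$ conjugates it to $\partial_\tau z={\rm i}\mathcal Nz$. The numbers $\mu_b$ are real and $N$ is nilpotent, so all Floquet exponents are purely imaginary. ∎
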